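\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Spin Form Factors of the Haldane-Shastry Chain and its Complete Ground-State Dynamical Correlations in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate the matrix elements of a local spin between any two states of an orthonormal eigenbasis of the $S=1/2$ Haldane-Shastry chain. Each is an explicit product times one determinant. This gives the dynamical spin correlations of a finite ring at any field and temperature. For the partially polarized ground state we evaluate the determinants and take the thermodynamic limit. All three correlation functions are obtained, at all momenta, as simple integrals over two spinons and at most two magnons. They include the previously unknown contributions of Yangian descendants, which dominate two of the three functions in weak fields.
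\end{abstract}
\maketitle

The Haldane-Shastry model \cite{H,S} (HSM) is the $S=1/2$ antiferromagnetic ring with inverse-square exchange. Its levels form multiplets of a Yangian symmetry, and each multiplet contains one highest-weight state whose wavefunction is that of the scalar Calogero-Sutherland model (CSM). Haldane and Zirnbauer \cite{HZ} used this fact to find the ground-state dynamical spin correlation function in zero field: a raised spin produces only highest-weight states with two spinons, and rotational symmetry supplies the other components. The zero-field result was later extended to finite rings and to $SU(K)$ \cite{YSAK}.

In a magnetic field, or at nonzero temperature, the other members of the multiplets (the descendants) are needed. Talstra and Haldane \cite{TH} inferred a selection rule from numerical data and expressed the highest-weight contributions in a field through CSM correlators. They identified three classes of descendants that survive the thermodynamic limit, but left their matrix elements undetermined. Arikawa and Saiga \cite{AS} derived the longitudinal structure factor at small momentum. For general states, Peysson \cite{P} wrote the transverse matrix elements as sums over intermediate states, which he evaluated in a few channels with small numbers of spinons. Recently Jiang, Lamers and Miao \cite{JLM} obtained the norms of the descendants and their overlaps within a multiplet. In this Letter we calculate all matrix elements of a local spin, and use them to complete the ground-state correlations in a field. The two results are stated first, and their proofs follow.

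The Hamiltonian on $N$ sites is
\begin{equation}
H=J\sum_{m<m'}\frac{(\pi/N)^2\,{\bf S}_m\cdot{\bf S}_{m'}}{\sin^2[\pi(m-m')/N]}-hS^z_{\rm tot},\qquad v=\pi J/2>0 .
\end{equation}
It has an orthonormal eigenbasis $|\sigma\rangle$, constructed below, labeled by words $\sigma=(\sigma_1,\dots,\sigma_N)$ with $\sigma_i=\pm$ (``up'' or ``down''). The index $i$ is a position in momentum space, not a site. Call $i<N$ a \emph{descent} if $(\sigma_i,\sigma_{i+1})=(-,+)$. Then $S^z_{\rm tot}=\frac12\sum_i\sigma_i$ and, up to a constant,
\begin{equation}
E_\sigma=-\frac{2\pi v}{N^2}\sum_{{\rm descents}\ i}i(N-i)-hS^z_{\rm tot}.
\label{energy}
\end{equation}
This description of the spectrum is known \cite{BBH}; the descents are the usual labels of the Yangian multiplet.

Call a sequence $d\in\{0,1,2\}^N$ \emph{allowed} for $\sigma$ if
\begin{equation}
d_{i+1}-d_i\in\{0,\ \sigma_i\sigma_{i+1}\}\qquad(1\le i<N).
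\label{allowed}
\end{equation}
Let $Z$, $A$, $B$ be the sets where $d_i=0$, $1$, $2$, and suppose $A$ is nonempty. Let $\sigma^d$ be $\sigma$ with the letters in $A$ reversed, and put $|d|=\sum_id_i$ and $a=-\sum_{j\in A}\sigma_j$. Define
\begin{equation}
\Pi=\prod_{j\in B,\,i\in Z}\Big(1-\frac1{(j-i)^2}\Big)\prod_{i,j:\ d_j=d_i+1}\Big(1+\frac{\sigma_i\sigma_j}{j-i}\Big).
\label{Pi}
\end{equation}
Let $U(\zeta)$ and $V(\zeta)$ be the monic polynomials whose roots are the up and the down positions in $A$, respectively. Consider pairs of polynomials $(f,g)$ with $\deg f<\deg V$ and $\deg g<\deg U$. Write $f_0,g_0$ for the coefficients of their highest permitted powers, and $f^{\gtrless}(\zeta)=f(\zeta\pm\frac12)$. The two linear maps
\begin{align}
{\cal L}_0(f,g)&=Uf+Vg,\nonumber\\
{\cal L}(f,g)&=U^>f^<-U^<f^>+V^>g^<-V^<g^>+(f_0-g_0)\zeta^{|A|-1}
\end{align}
take values in the polynomials of degree less than $|A|$, so they are square matrices of size $|A|$. Put
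\begin{equation}
K=\det{\cal L}/\det{\cal L}_0 .
\label{K}
\end{equation}
The denominator is the resultant of $U$ and $V$, which is $\pm\prod(i-j)$ over the up positions $i$ and down positions $j$ in $A$.

Our first result is the following. Write $S^a$ for $S^+,S^z,S^-$ when $a=1,0,-1$. For every $N$, every $\sigma$, and every allowed $d$ with $A\neq\emptyset$ and $|a|\le1$,
\begin{equation}
\langle\sigma^d|S^a_m|\sigma\rangle=\pm\frac{e^{-iQm}}{(2-|a|)N}\,\Pi^{1/2}K,\qquad Q=\frac{\pi(|d|+a)}{N},
\label{ff}
\end{equation}
with a sign independent of $m$. Different $d$ give different final states. \emph{All other off-diagonal matrix elements vanish}, and $\langle\sigma|S^z_m|\sigma\rangle=S^z_{\rm tot}/N$. The connected correlation function in any of the eigenstates is therefore
\begin{equation}
C^a(x,t)\equiv\langle\sigma|S^a_{m+x}(t)^\dagger S^a_m(0)|\sigma\rangle_c=\sum_d\frac{\Pi K^2\,e^{i(Qx-Et)}}{(2-|a|)^2N^2},
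\label{corr}
\end{equation}
where $E=E_{\sigma^d}-E_\sigma$ and the sum is over the allowed $d$ with the given $a$. The thermal correlation function is the average of (\ref{corr}) with weights $e^{-E_\sigma/T}$, plus the constant $\langle(S^z_{\rm tot})^2\rangle/N^2$ when $a=0$.

For example, take $N=4$ and $\sigma=(+,-,+,+)$. The allowed sequences with $a=-1$ are 1000, 0001, 1101, 1112, 2111 and 2212. They have $\Pi K^2=\frac23,\frac43,2,\frac{16}3,\frac23,2$, and the sum $12$ gives $\langle S^+_mS^-_m\rangle=\frac34$, as it must.

Our second result concerns the ground state at magnetization $\mu=2\langle S^z_m\rangle$, with $0<\mu<1$ and $h=\frac12\pi v\mu(2-\mu)$. Put $q_0=\pi(1-\mu)/2$ and $\Delta(\theta)=|\theta^2-q_0^2|$. Spinons have $|q|<q_0$ and energy $\epsilon(q)=(v/\pi)\Delta(q)$. Magnons are labeled by $p$ with $q_0<|p|<\pi/2$, and have energy $\omega(p)=(2v/\pi)\Delta(p)$. We abbreviate the integrals over two spinons and over one magnon as
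\begin{align}
\big\langle\!\big\langle F\big\rangle\!\big\rangle&=\frac1{8\pi}\int_{-q_0}^{q_0}\!dq_1\int_{-q_0}^{q_0}\!dq_2\,
\frac{|q_1-q_2|\;F}{[\Delta(q_1)\Delta(q_2)]^{1/2}}\,e^{i(q_1+q_2)x-i[\epsilon(q_1)+\epsilon(q_2)]t},\nonumber\\
\int_pF&=\int_{q_0<|p|<\pi/2}dp\;\Delta(p)\,F\,e^{-2ipx-i\omega(p)t},
\end{align}
and define
\begin{equation}
\rho(q)=\frac{q_0^2-q^2}{(\pi/2)^2-q^2},\qquad
\tau_p(\theta)=\Delta(\theta)\,\frac{\pi-2\theta\,{\rm sgn}\,p}{\pi+2\theta\,{\rm sgn}\,p}.
\end{equation}
Then, as $N\to\infty$ through even values at fixed $x$ and $t$,
\begin{align}
C^{+}={}&(-1)^x\big\langle\!\big\langle1\big\rangle\!\big\rangle,
\label{Cp}\\
C^{0}={}&\frac{(-1)^xe^{-iht}}4\big\langle\!\big\langle\rho(q_1)+\rho(q_2)\big\rangle\!\big\rangle
+\frac1{4\pi}\int_p\Big\langle\!\!\Big\langle\Big(\frac1{p-q_1}+\frac1{p-q_2}\Big)^2\Big\rangle\!\!\Big\rangle,
\label{Cz}\\
C^{-}={}&(-1)^xe^{-2iht}\big\langle\!\big\langle\rho(q_1)\rho(q_2)\big\rangle\!\big\rangle
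+\frac{e^{-iht}}{\pi}\int_p\Big\langle\!\!\Big\langle\frac{\tau_p(q_1)+\tau_p(q_2)+2\tau_p(p)}{(p-q_1)^2(p-q_2)^2}\Big\rangle\!\!\Big\rangle\nonumber\\
&+(-1)^x\int_{p<0}\int_{p'>0}\frac1{(p-p')^2}\Big\langle\!\!\Big\langle\Big(\frac1{(p-q_1)(p'-q_2)}+\frac1{(p-q_2)(p'-q_1)}\Big)^2\Big\rangle\!\!\Big\rangle\nonumber\\
&+\frac{(-1)^x}{\pi}\int_p\frac1{(|p|+q_0)^2}.
\label{Cm}
\end{align}
The dynamical structure factors follow on replacing the exponentials by delta functions of momentum and energy.

Equation (\ref{Cp}) is the result of Refs.~\cite{HZ,TH}. The second term of (\ref{Cz}) and the last two terms of (\ref{Cm}) come from highest-weight states. They correspond to the density correlator \cite{SLA} and the particle propagator \cite{ZH} of the CSM, and we claim no novelty for them. \emph{The first term of (\ref{Cz}) and the first two terms of (\ref{Cm}) are the missing descendant contributions}, called types (ii)$^a$, (vi)$^a$ and (vi)$^b$ in Ref.~\cite{TH}. They are not small corrections. As $\mu\to0$ we have $\rho\to1$, so the first terms of (\ref{Cz}) and (\ref{Cm}) reduce to the zero-field formula of Ref.~\cite{HZ} and exhaust the equal-time sum rules.

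The derivation uses two published results. The first is Uglov's solution \cite{U} of the CSM with spin. Put $z_m=\xi_m^2$, and regard a Laurent polynomial in $\xi_1,\dots,\xi_N$ as a spin-valued function of the $z_m$ by reading $\xi_m^{2n}$ as $z_m^n|\!\uparrow\rangle_m$ and $\xi_m^{2n+1}$ as $z_m^n|\!\downarrow\rangle_m$. For integers $k_1>\dots>k_N$, put $\sigma_i=(-1)^{k_i}$, $n_i=\lfloor k_i/2\rfloor$, $\lambda_i=k_i-N+i$, and
\begin{equation}
\Psi^\beta_k=\prod_{m<m'}(\xi_m-\xi_{m'})\ \lim_{\eta\to0}{\cal P}_\lambda\big(\xi;\,{\sf q}=-e^{-\eta},\,{\sf t}=-e^{-(2\beta+1)\eta}\big).
\end{equation}
Here ${\cal P}_\lambda$ is the Macdonald polynomial, extended to negative $\lambda_i$ by the rule that adding 1 to every $\lambda_i$ multiplies it by $\xi_1\cdots\xi_N$. Uglov proved that for positive integer $\beta$ the $\Psi^\beta_k$ are orthogonal on the torus $|z_m|=1$ with weight $\prod_{m<m'}|z_m-z_{m'}|^{2\beta}$. They have $S^z_{\rm tot}=\frac12\sum\sigma_i$, and are eigenfunctions of $\sum_m(z_m\partial_m)^2+\beta H_1$ with eigenvalue $\sum n_i^2+\beta\sum(N+1-2i)n_i$, where
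\begin{equation}
H_1=\sum_{m<m'}\Big[\frac{z_m+z_{m'}}{z_m-z_{m'}}(z_m\partial_m-z_{m'}\partial_{m'})-\frac{2z_mz_{m'}(1+P_{mm'})}{(z_m-z_{m'})^2}\Big]
\end{equation}
and $P_{mm'}$ exchanges spins. (His $z_m$ is the inverse of ours.)

The second is the Pieri rule \cite{M} for the elementary symmetric polynomials $e_n(\xi)$. If $1_I$ is the indicator of a set $I$, then
\begin{equation}
e_n{\cal P}_\lambda=\sum_{|I|=n}{\cal P}_{\lambda+1_I}\prod_{\substack{i<j\\ i\notin I,\ j\in I}}
\frac{(1-{\sf q}^{\lambda_i-\lambda_j}{\sf t}^{j-i-1})(1-{\sf q}^{\lambda_i-\lambda_j-1}{\sf t}^{j-i+1})}{(1-{\sf q}^{\lambda_i-\lambda_j}{\sf t}^{j-i})(1-{\sf q}^{\lambda_i-\lambda_j-1}{\sf t}^{j-i})} .
\end{equation}
In each fraction, one factor of the numerator and one of the denominator vanish at $\eta=0$; which ones depends on $\sigma_i\sigma_j$. Taking $\eta\to0$ and then $\beta\to\infty$, the coefficient becomes
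\begin{equation}
\psi_I(k)=\prod_{i<j,\ i\notin I,\ j\in I}\Big(1+\frac{\sigma_i\sigma_j}{j-i}\Big).
\end{equation}
The term $I=\{1,\dots,n\}$ has coefficient 1 and the others are lower in the dominance order, so the Pieri rule determines the polynomials recursively. Hence $\Psi_k=\lim_{\beta\to\infty}\Psi_k^\beta$ exists, obeys the rule with coefficients $\psi_I$, and is an eigenfunction of $H_1$.

We pass to the chain by ``freezing'' \cite{Poly,BGHP}. Let $|k)$ be the value of $\Psi_k$ at $z_m=e^{2\pi im/N}$. At this point the derivative terms of $H_1$ vanish, and $(2\pi v/N^2)H_1$ becomes the exchange part of $H$ plus a constant. So $|k)$ is either zero or an eigenvector of $H$. Adding 2 to every $k_i$ multiplies it by $\prod z_m=\pm1$.

Apart from these shifts, the $|k)$ are mutually orthogonal. To see this, note that the spin inner product of $\Psi_k$ and $\Psi_{k'}$ is symmetric in the $z_m$ and homogeneous of degree $\sum(n_i'-n_i)$. If the degree is not a multiple of $N$, the product vanishes on the lattice, since rotation by $2\pi/N$ permutes the sites. Otherwise a shift of $k'$ makes the degree zero, and the product then has the same value on all equally spaced configurations. The normalized weight concentrates on these configurations as $\beta\to\infty$, so Uglov's orthogonality gives $(k|k')=0$ for $k\ne k'$.

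On the lattice, $\xi_m$ acts as the unitary operator $S^-_m+z_mS^+_m$, so $e_n^\dagger=e_N^{-1}e_{N-n}$. Computing $(k+1_I|e_n|k)$ in two ways gives
\begin{equation}
\psi_I(k)\,(k+1_I|k+1_I)=\psi_{I^c}(k+1_I)\,(k|k),
\label{norm}
\end{equation}
where $I^c$ is the complement of $I$. The choice $I=\{1,\dots,i\}$ has $\psi_I=1$ and widens the gap $k_i-k_{i+1}$ by one. The factor on the right is then zero exactly when $\sigma_i=\sigma_{i+1}$, that is, when this gap is even. If all gaps are 1, then $|k)\neq0$, because the operators $\xi_m$ and $\xi_m-\xi_{m'}$ are invertible. Hence $|k)\ne0$ exactly when all gaps are 1 or 2.

Up to shifts, these $k$ correspond one-to-one to the $2^N$ words $\sigma$, so the normalized vectors $|k\rangle=\pm|\sigma\rangle$ form a basis. The difference $n_i-n_{i+1}$ is 0 at a descent and 1 elsewhere. Since $\sum(N+1-2i)n_i=\sum i(N-i)(n_i-n_{i+1})$, this proves (\ref{energy}). By (\ref{norm}), the Pieri rule in this basis is
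\begin{equation}
e_n|k\rangle=\sum_{|I|=n}\ \prod_{j\in I,\ i\notin I}\Big(1+\frac{\sigma_i\sigma_j}{j-i}\Big)^{1/2}|k+1_I\rangle .
\label{pieri}
\end{equation}
All factors are non-negative, and the coefficient vanishes exactly when $k+1_I$ has a gap other than 1 or 2.

Next we express the local spins through the $e_n$. Applying the Pieri rule twice was Peysson's idea \cite{P}; inserting $S^z_{\rm tot}$ between the two factors gives all three components together. Let $\Lambda(y)=\prod_m(1+y\xi_m)=\sum_ny^ne_n$. We have $\xi_mS^z_m\xi_m=-z_mS^z_m$ and $\prod_{m'\ne m}(1-y^2z_{m'})=\sum_{n<N}(y^2z_m)^n$, so
\begin{equation}
\Lambda(-y)S^z_{\rm tot}\Lambda(y)=\sum_m\sum_{n=0}^{N-1}(y^2z_m)^n\big[(1+y^2z_m)S^z_m+y(z_mS^+_m-S^-_m)\big].
\label{ident}
\end{equation}
The coefficient of $y^{2n}$ is $2\sum_mz_m^nS^z_m$ for $0<n<N$, and that of $y^{2n+1}$ is $\sum_m(z_m^{n+1}S_m^+-z_m^nS^-_m)$. With $S^z_{\rm tot}$ itself, these contain every Fourier component of the spin.

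By (\ref{pieri}), the left side of (\ref{ident}) connects $k$ only to $k+d$ with $d\in\{0,1,2\}^N$, at order $y^{|d|}$. The gaps of $k+d$ are 1 or 2 exactly when (\ref{allowed}) holds. The resulting states are distinct, except for the constant sequences 0 and 2, which give the diagonal terms. Since each $n_i$ changes by 0 or 1, the number of descents in any interval changes by at most one. This proves the vanishing rule observed in Ref.~\cite{TH}.

The intermediate states are labeled by subsets $X\subseteq A$. With $Y=A\setminus X$, the first step raises $B\cup X$ and reverses its letters, and the second step raises $B\cup Y$. Multiply the two coefficients (\ref{pieri}), pair by pair:
\begin{itemize}
\item A pair $j\in B$, $i\in Z$ occurs in both steps, with opposite signs of $\sigma_i\sigma_j$, and gives $[1-(j-i)^{-2}]^{1/2}$.
\item A pair with $d_j=d_i+1$ occurs in exactly one step and gives $[1+\sigma_i\sigma_j/(j-i)]^{1/2}$, whichever step that is.
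\item A pair $j\in X$, $i\in Y$ gives this same square root in both steps.
\end{itemize}
Thus $\Pi^{1/2}$ factors out of the sum over $X$. What remains is governed by
\begin{equation}
G_A(y_+,y_-)=\sum_{X\subseteq A}\ \prod_{j\in X}y_{\sigma_j}\prod_{j\in X,\ i\in Y}\Big(1+\frac{\sigma_i\sigma_j}{j-i}\Big).
\label{G}
\end{equation}
In the intermediate state, $S^z_{\rm tot}$ equals $-\sum_{j\in X}\sigma_j$ plus a constant. We show next that $G_A(-1,-1)=0$ for $A\ne\emptyset$, so the constant drops out. The matrix element of (\ref{ident}) is then $\pm y^{|d|}\Pi^{1/2}K_A$, where
\begin{equation}
K_A=\Big(y_+\frac{\partial}{\partial y_+}-y_-\frac{\partial}{\partial y_-}\Big)G_A\Big|_{y_\pm=-1}.
\label{KA}
\end{equation}
Inverting the Fourier transform gives (\ref{ff}), provided $K_A=K$.

The sum (\ref{G}) is a rational analog of the sums that represent sinh-Gordon form factors \cite{BK}. Those have a determinant form \cite{KM}, which suggested the identity
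\begin{equation}
G_A=\frac{\det{\cal L}_y}{\det{\cal L}_0},\qquad
{\cal L}_y(f,g)=U^>f^<+y_-U^<f^>+V^>g^<+y_+V^<g^> .
\label{det}
\end{equation}
We prove it by induction on $|A|$, treating the positions as independent variables. Both sides are 1 for empty $A$. Both are symmetric in the up positions and in the down positions, so their only singularities are simple poles where an up position meets a down position. It suffices to compare the limits at infinity and the residues.

If an up position $i$ tends to infinity, $G_A\to(1+y_+)G_{A\setminus i}$. In both determinants, the $f$ columns are then asymptotic to $-i$ times those for $A\setminus i$, which have no term in $\zeta^{|A|-1}$. The only $g$ column with such a term is the highest one, where the coefficient is $1+y_+$ for ${\cal L}_y$ and 1 for ${\cal L}_0$. So the ratio has the same limit. The argument for a down position is the same.

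If $i$ is up, $j$ is down and $A'=A\setminus\{i,j\}$, only the terms of (\ref{G}) with exactly one of $i,j$ in $X$ are singular at $i=j$. They give
\begin{equation}
\mathop{\rm Res}_{i=j}G_A=(y_-\phi_--y_+\phi_+)\,G_{A'},\qquad\phi_\pm=\prod_{l\in A'}\Big(1\pm\frac{\sigma_l}{j-l}\Big).
\label{res}
\end{equation}
On the other side, at $i=j$ write $U=(\zeta-j)\tilde U$ and $V=(\zeta-j)\tilde V$. On pairs $(f,g)$ divisible by $\zeta-j$, the map ${\cal L}_y$ acts as $(\zeta-j)^2-\frac14$ times the map for $A'$. It is therefore block triangular. The remaining $2\times2$ block takes $(f(j),g(j))$ to the values of the image at $\zeta=j\pm\frac12$, and has determinant
\[
y_-\tilde U(j-1)\tilde V(j+1)-y_+\tilde U(j+1)\tilde V(j-1)=(y_-\phi_--y_+\phi_+)\,\tilde U(j)\tilde V(j).
\]
To first order, the resultant is $\pm(i-j)\tilde U(j)\tilde V(j)$ times that for $A'$. The residues thus agree up to a constant sign. Sending the other positions to infinity reduces the sign to the case $A=\{i,j\}$, where both sides of (\ref{det}) equal $(1+y_+)(1+y_-)+(y_--y_+)/(i-j)$. This proves (\ref{det}).

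The row of ${\cal L}_y$ belonging to $\zeta^{|A|-1}$ is $(1+y_-)f_0+(1+y_+)g_0$, which vanishes at $y_\pm=-1$. Hence $G_A(-1,-1)=0$. The derivative in (\ref{KA}) must act on this row, and turns it into $f_0-g_0$. So $K_A=K$, and the first result is proved.

We now specialize to the ground state. Let $N=2M+2s$ with $M,s\ge1$, and put $r=N-s$. By (\ref{energy}), the lowest word with $M$ down letters is
\[
(+)^s(-+)^M(+)^s ,
\]
with energy $M(h-\pi v/2)+2\pi vM(M^2-1)/3N^2$. Minimizing over $M$ gives $2s/N\to\mu$ and $2\pi vsr/N^2\to h$. An allowed $d$ is nondecreasing on $[1,s]$, nonincreasing on $[s,r]$, and nondecreasing on $[r,N]$.

If $A$ has no point strictly between $s$ and $r$, all its letters are up. Then $|a|\le1$ forces $A=\{j\}$, and $K=-1$. Otherwise $d$ has the form
\[
0\cdots0\ \underbrace{1\cdots1}_{[u',u]}\ 2\cdots2\ \underbrace{1\cdots1}_{[b,c]}\ 0\cdots0\ \underbrace{1\cdots1}_{[w,w']}\ 2\cdots2 ,
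\]
with $u\le s<b\le c<r\le w$. Here $u=s$ requires $b=s+1$, and $w=r$ requires $c=r-1$. The two outer blocks of 1's have lengths $\ell_L$ and $\ell_R$. If the left one is absent we set $(u',u)=(1,0)$, and if the right one is absent we set $(w,w')=(N+1,N)$. Since $a=-\frac12(\sigma_b+\sigma_c)-\ell_L-\ell_R$, there are at most two outer points. The ends $b,c$ will be the spinons, and each nonempty outer block will be a magnon.

To evaluate $K$, put $L=c-b+1$, $\gamma_n=4^{-n}\binom{2n}{n}$ and $\gamma=\gamma_{\lfloor L/2\rfloor}$, and note that
\begin{equation}
\prod_{l=1}^n\Big(1-\frac{(-1)^l}{l}\Big)=\frac{\gamma_{\lfloor n/2\rfloor}}{\gamma_{\lfloor(n+1)/2\rfloor}} .
\label{wallis}
\end{equation}
Suppose there are no outer points. The letters on $[b,c]$ alternate, so a term of (\ref{G}) vanishes unless $X$ is an initial segment. By (\ref{wallis}), the segment of length $l$ has weight $\gamma_{\lfloor l/2\rfloor}\gamma_{\lfloor(L-l)/2\rfloor}/\gamma$. Only odd $l$ contribute to (\ref{KA}), and $\sum_l\gamma_l\gamma_{n-l}=1$. Hence
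\begin{equation}
\gamma K=-\sigma_b .
\label{K0}
\end{equation}

Now add an outer point $\alpha$, and regard $K$ as a rational function of $\alpha$. It vanishes at infinity. By (\ref{res}), its residue at a down position $j$ is $(\phi_+-\phi_-)K_{A'}$, or 2 if $A'$ is empty. An up letter at $j+1$ makes $\phi_+=0$, and one at $j-1$ makes $\phi_-=0$, so only $b$ and $c$ can be poles. Equations (\ref{wallis}) and (\ref{K0}) give the residues there:
\begin{equation}
\gamma K=\frac{[\sigma_b=-]}{\alpha-b}-\frac{\sigma_b\,[\sigma_c=-]}{\alpha-c},
\label{K1}
\end{equation}
where a bracket is 1 if its condition holds and 0 otherwise. With two outer points $\alpha,\alpha'$, both ends must be down. The same argument, now using (\ref{K1}) for $K_{A'}$, gives
\begin{equation}
\gamma K=\frac1{(\alpha'-b)(\alpha'-c)}\Big(\frac{\alpha'-b+1}{\alpha-b}+\frac{\alpha'-c-1}{\alpha-c}\Big).
\label{K2}
\end{equation}

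The product $\Pi$ telescopes. For an interval $[i_1,i_2]$ not containing $j$, the product $\prod_i[1+\varepsilon_i/(j-i)]$ equals $(j-i_1+1)/(j-i_2)$ if all $\varepsilon_i=+$, and $(j-i_2-1)/(j-i_1)$ if all $\varepsilon_i=-$. If the signs alternate, each adjacent pair $(-,+)$ contributes 1. For $A=\{j\}$ this gives
\begin{equation}
\Pi=N\,\frac{s-j}{r-j}\quad(j<s),\qquad\Pi=N\,\frac{j-r}{j-s}\quad(j>r),
\label{one}
\end{equation}
with $\Pi=2Ms/r$ for $j=s$ and $\Pi=2M(s+1)/(r-1)$ for $j=r$. In the other cases $\Pi=\Xi\prod_{j\in A}F_j$, where $\Xi$ is the first product in (\ref{Pi}):
\begin{align}
\Xi&=\frac{\ell_L}{u}\,\frac{\ell_R}{N+1-w}\,\frac{NL\,(b-1)(N-c)(w'-u'+1)(w-u-1)}{w'(N+1-u')(b-u')(c-u)(w-b)(w'-c)},\nonumber\\
F_j&=R_{\sigma_j}(j)\Big(\frac{j-b}{j-b+1}\Big)^{[\sigma_j\ne\sigma_b]}\Big(\frac{j-c}{j-c-1}\Big)^{[\sigma_j\ne\sigma_c]},\nonumber\\
R_+(j)&=\frac{j(j-s)(j-r)(j-N-1)}{(j-u'+1)(j-u-1)(j-w+1)(j-w'-1)},\nonumber\\
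R_-(j)&=\frac{(j-u')(j-u)(j-w)(j-w')}{(j-1)(j-s)(j-r)(j-N)} .
\label{exact}
\end{align}
A ratio $0/0$ is read as 1. This occurs for an absent block, and for $j=s$ or $j=r$. Equations (\ref{K0})--(\ref{exact}) are the exact ground-state form factors on a finite ring.

It remains to let $N\to\infty$. Over $j\in[b,c]$, each of the last two factors of $F_j$ multiplies to $\gamma$, and these cancel the $\gamma^{-2}$ in $K^2$. The linear factors of $R_+$ and $R_-$ pair off into ratios of Gamma functions. For $j_0$ outside $[b,c]$ and fixed shifts $\nu,\nu'$, Stirling's formula gives
\begin{equation}
\frac{\prod_{\sigma_j=+}|j-j_0-\nu|}{\prod_{\sigma_j=-}|j-j_0-\nu'|}\simeq|b-j_0|^{(\sigma_b+\nu-\nu')/2}\,|c-j_0|^{(\sigma_c-\nu+\nu')/2}.
\label{stirling}
\end{equation}
The difference $\nu-\nu'$ is $-1,0,0,+1$ at $j_0=0,s,r,N$. It is $-1$ and $+1$ for the two inverse ratios at $u$, and likewise at $w$. Put $D(j)=|(j-s)(j-r)|$. An outer point in a block of length $\ell$ has $F_j\simeq j(N-j)D(j)/[\ell(w-u)^2]$. Collecting the factors,
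\begin{equation}
\frac{\Pi}{\gamma^2}\simeq\Omega\,(c-b)\prod_{j=b,c}\frac1{D(j)^{1/2}}\Big[\frac{j(N-j)D(j)}{(j-u)^2(j-w)^2}\Big]^{(1+\sigma_j)/2},
\label{asym}
\end{equation}
where $u=0$ or $w\simeq N$ for an absent block, and
\[
\begin{array}{c|cccccc}
(\ell_L,\ell_R)&(0,0)&(1,0)&(0,1)&(2,0)&(0,2)&(1,1)\\ \hline
\Omega&N&D(u)&D(w)&\ \dfrac{uD(u)^2}{2(N-u)}\ &\ \dfrac{(N-w)D(w)^2}{2w}\ &\ \dfrac{ND(u)D(w)}{(w-u)^2}
\end{array}
\]
Counting the boxes of $d$ and the descents of $\sigma^d$ gives, with errors $O(1/N)$,
\begin{align}
Q&=\frac\pi N(b+c-2u-2w)\pmod{2\pi},\nonumber\\
E&=\frac{\pi v}{N^2}\big[b(N-b)+c(N-c)-2u(N-u)-2w(N-w)\big]-ah .
\end{align}

The sums in (\ref{corr}) may be replaced by integrals, as we now check. Since $\Gamma(n+\nu)/\Gamma(n)$ is bounded above and below by multiples of $n^\nu$, the formulas (\ref{stirling}) and (\ref{asym}) are uniform upper bounds, up to constants, once 1 is added to each distance. Scale the positions by $N$, and let $\delta_j$ be $1/N$ plus the scaled distance from $j$ to the nearer of $s$ and $r$.

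For an outer point $\alpha$ and $j=b,c$, the scaled distance $|\alpha-j|$ is at least a constant times $\delta_\alpha+\delta_j$. The larger of these two distances bounds $c-b$, $\delta_b$, $\delta_c$ and $\delta_\alpha$, up to constants. By (\ref{K0})--(\ref{K2}) and (\ref{asym}), each integrand is then bounded by a sum of terms of the form
\[
{\rm const}\times(\delta_b\delta_c)^{-1/2}\prod_{\rm magnons}\frac{\delta_\alpha}{(\delta_\alpha+\delta_j)^2}\ \le\ {\rm const}\times(\delta_b\delta_c)^{-3/4}\prod_{\rm magnons}\delta_\alpha^{-3/4},
\]
where two magnons are paired with different ends $j$. The right side is integrable. Configurations within $\varepsilon N$ of a boundary of the summation region therefore contribute $O(\varepsilon^{1/4})$, uniformly in $N$, and the rest form a convergent Riemann sum. In (\ref{one}), $\Pi/N$ is bounded, and the two terms $j=s,r$ contribute $O(1/N)$.

Finally, substitute $\theta=\pi(j/N-\frac12)$, so that $b,c$ become $q_1,q_2$, the outer blocks become $p,p'$, and $D/N^2$ becomes $\Delta/\pi^2$. Fixing $\sigma_b$ and $\sigma_c$ fixes the parities of $b$ and $c$, which gives a factor $\frac14$. With $n$ magnons, the momentum is $q_1+q_2-2\sum p+(1-n)\pi$, and the energy is $\epsilon(q_1)+\epsilon(q_2)+\sum\omega(p)+(1-n-a)h$. The cases are as follows.
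\begin{itemize}
\item With no outer points, each up end contributes a factor $\rho$. This gives (\ref{Cp}) and the first terms of (\ref{Cz}) and (\ref{Cm}).
\item One outer point with both ends down gives the second term of (\ref{Cz}).
\item One outer point with one end up gives $\tau_p(q_1)+\tau_p(q_2)$ in (\ref{Cm}), and a block of length 2 gives $2\tau_p(p)$.
\item One outer point on each side gives the third term of (\ref{Cm}).
\item The states (\ref{one}) have momentum $\pi-2p$ and energy $\omega(p)$, and give the last term of (\ref{Cm}).
\end{itemize}
This proves the second result.

We close with a remark on what remains open. The ground-state answer is short because the ground-state word has only three stretches on which $d$ must be monotonic, so at most four free positions enter. A typical word at nonzero temperature has a number of such stretches proportional to $N$. Equation (\ref{corr}) is still exact in that case, but the number of terms grows exponentially with $N$, and we have not taken its thermodynamic limit. The resemblance of (\ref{res}) to the annihilation-pole equation of integrable field theory may be useful for that problem, for which a form-factor bootstrap was proposed in Ref.~\cite{P}.

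\end{document}
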